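\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Power series of section functions]{On power series of section functions and determination of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A20, 52A38.}
\keywords{Convex body, section, spherical harmonic, floating body}

\begin{document}

\begin{abstract}
Fish, Ryabogin, Sun, and Yaskin recently classified the convex bodies whose parallel section functions are separable near the origin, proved a case of the homothety conjecture, and answered a question of Barker and Larman. We derive these results from one explicit power series. The proofs use no Fourier transforms, fractional derivatives, or regularity of the boundary, and they rely on no earlier theorem characterizing a body by its sections.
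\end{abstract}

\maketitle

\section{Introduction}

How much of a solid can be recovered from the volumes of its slices? This is one of the guiding questions of geometric tomography; see \cite{g}. Let $K$ be a convex body in $\R^n$, $n\ge2$, with the origin in its interior. The volumes in question are recorded by the {\it parallel section function}
\[
A_{K,\theta}(t)=\vol_{n-1}\bigl(K\cap\{x:\langle x,\theta\rangle=t\}\bigr),
\qquad \theta\in\Sn,\quad t\in\R .
\]
Fish, Ryabogin, Sun, and Yaskin \cite{FRSY} showed that its spherical harmonic components are analytic in $t$ near zero, and applied this fact to three problems. The purpose of this note is to give simpler proofs of the resulting theorems.

The first problem is due to Barker and Larman \cite{BL}. They proved that in odd dimensions a body is determined by its section functions at infinitely many distances from the origin, and asked about even dimensions. The affirmative answer \cite[Theorem~6.2]{FRSY} is obtained by reduction to the theorem of Falconer and Gardner on sections through two points \cite[Theorem~7.2.18]{g}. In Section~\ref{sec:BL} we read it off from two Taylor coefficients.

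The second problem originates in Agranovsky's work \cite{A} on bodies with polynomial section functions. In odd dimensions these are ellipsoids, as shown by Koldobsky, Merkurjev, and Yaskin \cite{kmy} for smooth bodies and by Yaskin \cite{Y} in general. More generally, the section function of $K$ is {\it locally separable near the origin} if
\begin{equation}\label{sep}
A_{K,\theta}(t)=\sum_{j=1}^N a_j(\theta)b_j(t),\qquad \theta\in\Sn,\quad |t|<\varepsilon,
\end{equation}
for some $\varepsilon>0$ and arbitrary functions $a_j$, $b_j$. Such a body is an ellipsoid for odd $n$ and a centered ball for even $n$. This was proved by Yaskin and Zawalski \cite{yz} for smooth origin-symmetric bodies, and in \cite[Theorems~4.2 and~4.4]{FRSY} for all bodies. The latter proof extends \eqref{sep} to a larger interval and shows by Fourier analysis that $K$ is infinitely smooth. It then quotes \cite{kmy} for odd $n$. For even $n$ it inverts the Fourier transform, estimates $p$-cosine transforms, locates a spherical cap on $\partial K$, and continues analytically from the cap. The proof in Section~\ref{sec:sep} needs none of these steps. For odd $n$ it rests on a three-term recurrence. For even $n$ it shows that the indicator of the set where $\partial K$ is nearest to the origin is a continuous function on the sphere.

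The third problem is the homothety conjecture of Sch\"utt and Werner \cite{SW}. By \cite[Theorem~5.1]{FRSY}, an infinitely smooth origin-symmetric body in $\R^n$, $n\ge3$, is an ellipsoid if it is homothetic to its floating bodies $K_\delta$ for all $\delta$ close to $\vol_n(K)/2$. In even dimensions the proof depends on the theorem of Milman, Shabelman, and Yehudayoff \cite{msy} on periodic points of the intersection body operator. In Section~\ref{sec:float} we remove both this dependence and the smoothness assumption. Two further results of \cite{FRSY}, Theorem~4.3 on separability near the boundary and the planar Theorem~5.2, do not involve analyticity and are not treated here.

Several ingredients come from earlier work. The computation in Lemma~\ref{lem:series} is the classical one for the Radon transform (see \cite{N}), and it makes \cite[Lemma~3.1]{FRSY} explicit. Versions of formula \eqref{Lambda} and of Lemma~\ref{lem:poly} were obtained in \cite{Y} by means of fractional derivatives. Lemma~\ref{lem:alg} is the algebraic core of \cite{kmy}; our shorter proof keeps their first identity and their use of integrality. The idea that high powers of the Minkowski functional single out the boundary points nearest to the origin is taken from \cite{FRSY}. Finally, playing the even part of one power of the radial function against the odd part of another is familiar from the determination of bodies by volumes and centroids of sections \cite{BS}.

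\section{Preliminaries}

All convex bodies below lie in $\R^n$, $n\ge2$, and contain the origin in their interiors. We write $\|\cdot\|_K$, $\rho_K$, $h_K$, and $K^\circ$ for the Minkowski functional, radial function, support function, and polar body of $K$. Thus $\rho_K=\|\cdot\|_K^{-1}$ on $\Sn$ and $h_K=\|\cdot\|_{K^\circ}$. The Euclidean unit ball is $B_2^n$, and $|E|$ is the spherical measure of a set $E$. If $aB_2^n\subset K$, then $A_{K,\theta}(t)$ is continuous on $\Sn\times(-a,a)$, because the corresponding hyperplanes meet the interior of $K$.

Let $\mathcal H_m$ be the space of spherical harmonics of degree $m$ on $\Sn$, and let $\mathcal P$ be the linear span of all the $\mathcal H_m$. Functions in $\mathcal H_m$ have the parity of $m$, and $\mathcal P$ is dense in $C(\Sn)$. For $P\in\mathcal P$ set
\[
M_{K,P}(t)=\int_{\Sn}A_{K,\theta}(t)P(\theta)\,d\theta .
\]

Let $P_m^n$ be the Legendre polynomial of dimension $n$ and degree $m$, so that $P_m^n(1)=1$. Put $\nu=(n-3)/2$ and define numbers $c_{m,k}$ by
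\[
g_m(z)=|S^{n-2}|\,P_m^n(z)(1-z^2)^{\nu}=\sum_{k=0}^\infty c_{m,k}z^k,\qquad |z|<1 .
\]
For odd $n$ the function $g_m$ is a polynomial of degree $m+n-3$. We use two classical formulas; see \cite[Section~3.3 and Theorem~3.4.1]{Gro}. By the formula of Rodrigues, $g_m$ is a non-zero multiple of the $m$th derivative of $(1-z^2)^{m+\nu}$. By the Funk--Hecke formula, for $\psi\in C[-1,1]$ and $H\in\mathcal H_m$,
\begin{equation}\label{FH}
\int_{\Sn}\psi(\langle u,\theta\rangle)H(\theta)\,d\theta
=H(u)\int_{-1}^1\psi(z)g_m(z)\,dz,\qquad u\in\Sn .
\end{equation}

\section{Auxiliary results}

We begin with the series on which everything else depends. Comparing two bodies removes a neighborhood of the origin from the integration, so no singular integrals appear.

\begin{lemma}\label{lem:series}
Let $K$ and $L$ be convex bodies containing $aB_2^n$, $a>0$, and let
\[
D_k(u)=\int_{\rho_L(u)}^{\rho_K(u)}r^{n-2-k}\,dr,\qquad u\in\Sn .
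\]
Then for $H\in\mathcal H_m$ and $|t|<a$,
\begin{equation}\label{series}
M_{K,H}(t)-M_{L,H}(t)=\sum_{k=0}^\infty c_{m,k}\,t^k\int_{\Sn}D_k(u)H(u)\,du .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be continuous with compact support in $(-a,a)$. Fubini's theorem, polar coordinates, and \eqref{FH} give
\begin{align*}
\int_\R\varphi(t)\bigl(M_{K,H}(t)-M_{L,H}(t)\bigr)\,dt
&=\int_{\R^n}(\mathbf 1_K-\mathbf 1_L)(x)\int_{\Sn}\varphi(\langle x,\theta\rangle)H(\theta)\,d\theta\,dx\\
&=\int_{\Sn}H(u)\int_{\rho_L(u)}^{\rho_K(u)}r^{n-1}\int_{-1}^1\varphi(rz)g_m(z)\,dz\,dr\,du .
\end{align*}
Here $r\ge a$, so the innermost integral equals $r^{-1}\int_{-a}^a\varphi(t)g_m(t/r)\,dt$. As $\varphi$ is arbitrary, we obtain the following equality of continuous functions on $(-a,a)$:
\[
M_{K,H}(t)-M_{L,H}(t)=\int_{\Sn}H(u)\int_{\rho_L(u)}^{\rho_K(u)}r^{n-2}g_m(t/r)\,dr\,du .
\]
Since $|t/r|\le|t|/a<1$, the Taylor series of $g_m$ may be integrated term by term.
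\end{proof}

\begin{corollary}\label{cor:one}
Let $a=\min\rho_K$ and $P\in\mathcal P$. On $(-a,a)$ the function $M_{K,P}$ is the sum of a power series in $t$, which is a polynomial if $n$ is odd. For an integer $p\ge1$, write the coefficient of $t^{n-1+p}$ in this series as $-\Lambda_{K,p}(P)/p$. Then
\begin{equation}\label{Lambda}
\Lambda_{K,p}(H)=c_{m,n-1+p}\int_{\Sn}\|u\|_K^p\,H(u)\,du,\qquad H\in\mathcal H_m .
\end{equation}
\end{corollary}

\begin{proof}
The first claim is \eqref{series} for $L=aB_2^n$, whose section function is a multiple of $(a^2-t^2)^{(n-1)/2}$. For the second, compare the coefficients of $t^{n-1+p}$ in \eqref{series} for $L=2K$. In this case $M_{L,H}(t)=2^{n-1}M_{K,H}(t/2)$ and $D_{n-1+p}(u)=-(1-2^{-p})\|u\|_K^p/p$, and the factor $1-2^{-p}$ cancels.
\end{proof}

Next we record what is needed about the numbers $c_{m,k}$.

\begin{lemma}\label{lem:c}
{\rm (i)} If $m+k$ is odd, then $c_{m,k}=0$. If $m+k$ is even and $k<m+n-1$, then $c_{m,k}\ne0$.

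{\rm (ii)} Let $n$ be even. Then $c_{0,k}\ne0$ for all even $k$, and for each $m$,
\[
\frac{c_{m,k}+c_{m,k+1}}{c_{0,k}}\longrightarrow1\qquad\text{as $k\to\infty$ through even integers.}
\]
\end{lemma}

\begin{proof}
(i) By the formula of Rodrigues, $c_{m,k}$ is a non-zero multiple of the coefficient of $z^{m+k}$ in $(1-z^2)^{m+\nu}$. This coefficient is zero if $m+k$ is odd. If $m+k=2j$, it is $\pm\binom{m+\nu}{j}$, which is non-zero when $j<m+\nu+1$, that is, when $k<m+n-1$.

(ii) Since $\nu$ is not an integer, $c_{0,2j}=(-1)^j|S^{n-2}|\binom{\nu}{j}\ne0$, and $c_{0,2j+2}/c_{0,2j}=(j-\nu)/(j+1)\to1$. Hence $(c_{0,k-i}+c_{0,k-i+1})/c_{0,k}\to1$ for each fixed $i$. As $g_m=P_m^ng_0$, the required limit is the sum of the coefficients of $P_m^n$, which is $P_m^n(1)=1$.
\end{proof}

The last two lemmas serve the odd-dimensional case. They concern the functions
\[
s_p(x)=\|x\|_K^p+(-1)^p\|-x\|_K^p,\qquad x\in\R^n .
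\]

\begin{lemma}\label{lem:poly}
If $n$ is odd and $\Lambda_{K,p}$ vanishes on $\mathcal P$, then $s_p$ is a polynomial.
\end{lemma}

\begin{proof}
If $m+p$ is odd, then $s_p\perp\mathcal H_m$ by parity. If $m+p$ is even and $m>p$, then $s_p\perp\mathcal H_m$ by \eqref{Lambda} and Lemma~\ref{lem:c}(i). Thus $s_p=H_p+H_{p-2}+\cdots$ on the sphere, with $H_m\in\mathcal H_m$. By homogeneity, $s_p(x)=H_p(x)+|x|^2H_{p-2}(x)+\cdots$ on $\R^n$.
\end{proof}

\begin{lemma}\label{lem:alg}
If $s_p$ is a polynomial for all large $p$, then $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
We use the rational root theorem in the factorial ring $\R[x_1,\dots,x_n]$: a rational function satisfying a monic equation over this ring is a polynomial.

Let $\alpha(x)=\|x\|_K$, $\beta(x)=-\|-x\|_K$, $\ell=\alpha+\beta$, and $q=\alpha\beta$, so that $s_p=\alpha^p+\beta^p$. For all large $p$ the function $q^p=(s_p^2-s_{2p})/2$ is a polynomial. Hence $q=q^{p+1}/q^p$ is rational, and so it is a polynomial. Now consider the recurrence
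\[
s_0=2,\qquad s_1=\ell,\qquad s_{p+1}=\ell s_p-qs_{p-1}.
\]
For large even $p$ we have $s_p>0$ off the origin, so $\ell=(s_{p+1}+qs_{p-1})/s_p$ is rational. The recurrence also expresses $s_p$ as a monic polynomial of degree $p$ in $\ell$ with coefficients in $\mathbb Z[q]$. Therefore $\ell$ is a polynomial too.

By homogeneity, $\ell$ is a linear form and $q$ is a negative definite quadratic form. Since $1-\beta>0$,
\[
K=\{\alpha\le1\}=\{(1-\alpha)(1-\beta)\ge0\}=\{1-\ell+q\ge0\},
\]
which is an ellipsoid.
\end{proof}

\section{Applications to separably integrable bodies}\label{sec:sep}

The following statement contains \cite[Theorems~4.2 and~4.4]{FRSY}. Indeed, \eqref{sep} implies its hypothesis, with $T$ a small interval about zero.

\begin{theorem}\label{thm:sep}
Let $K\subset\R^n$ be a convex body with the origin in its interior, let $a=\min\rho_K$, and let $T\subset(-a,a)$ have an accumulation point in $(-a,a)$. Suppose that the functions $\theta\mapsto A_{K,\theta}(t)$, $t\in T$, span a finite-dimensional space $V$. Then $K$ is an ellipsoid if $n$ is odd, and a Euclidean ball centered at the origin if $n$ is even.
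\end{theorem}

\begin{proof}
Note that $V\subset C(\Sn)$. If $P\in\mathcal P$ is orthogonal to $V$, then the analytic function $M_{K,P}$ vanishes on $T$. Hence
\begin{equation}\label{perp}
P\perp V\quad\Longrightarrow\quad M_{K,P}=0\ \text{ on }(-a,a).
\end{equation}

\medskip\noindent
\emph{Odd dimensions.} By \eqref{perp}, the linear map $P\mapsto M_{K,P}|_{(-a,a)}$ has finite rank. Its values are polynomials by Corollary~\ref{cor:one}, so their degrees are bounded. Thus $\Lambda_{K,p}=0$ for all large $p$, and $K$ is an ellipsoid by Lemmas~\ref{lem:poly} and~\ref{lem:alg}.

\medskip\noindent
\emph{Even dimensions.} After a dilation, $a=1$. Then $\|u\|_K\le1$ on the sphere, and we must show that the closed set $C=\{u\in\Sn:\|u\|_K=1\}$ is the whole sphere. Consider the probability measures
\[
d\mu_p=Z_p^{-1}\|u\|_K^p\,du,\qquad Z_p=\int_{\Sn}\|u\|_K^p\,du .
\]
Let $p\to\infty$ along a sequence of odd integers for which $\mu_p$ converges weakly to a probability measure $\mu$. By H\"older's inequality,
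\[
\int\|u\|_K\,d\mu_p=\frac{Z_{p+1}}{Z_p}\ge\left(\frac{Z_p}{|\Sn|}\right)^{1/p}\longrightarrow\max_{u\in\Sn}\|u\|_K=1,
\]
so $\mu(C)=1$.

Put $k=n-1+p$, which is even. For $H\in\mathcal H_m$, formula \eqref{Lambda} gives
\[
\frac{\Lambda_{K,p}(H)+\Lambda_{K,p+1}(H)}{c_{0,k}Z_p}
=\int\frac{c_{m,k}+c_{m,k+1}\|u\|_K}{c_{0,k}}\,H(u)\,d\mu_p
\longrightarrow\int H\,d\mu .
\]
Indeed, by Lemma~\ref{lem:c} the fraction under the integral tends uniformly to $1$ if $m$ is even and to $\|u\|_K$ if $m$ is odd, and $\|u\|_K=1$ on $C$. By linearity, the same limit relation holds with any $P\in\mathcal P$ in place of $H$. In view of \eqref{perp}, it follows that $\int P\,d\mu=0$ whenever $P\perp V$.

A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. So there is $v\in V$ such that $\int P\,d\mu=\int Pv\,du$ for all $P\in\mathcal P$, which means that $d\mu=v\,du$. In particular, $|C|>0$. But then dominated convergence, applied to $\|u\|_K^p\to\mathbf 1_C$, gives $d\mu=|C|^{-1}\mathbf 1_C\,du$. Thus the continuous function $|C|v$ equals $\mathbf 1_C$ almost everywhere. It can take only the values $0$ and $1$, and the sphere is connected, so it is identically $1$. The closed set $C$ therefore has full measure, and $C=\Sn$.
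\end{proof}

\section{Applications to the homothety conjecture}\label{sec:float}

For $0<\delta<\vol_n(K)/2$, the {\it floating body} $K_\delta$ is the intersection of all closed half-spaces whose complements meet $K$ in volume $\delta$. If $K$ is origin-symmetric, then every supporting hyperplane of $K_\delta$ cuts off from $K$ a cap of volume exactly $\delta$; this is a theorem of Meyer and Reisner \cite{MR}. In the smooth setting of \cite{FRSY} the fact is elementary: one of the defining hyperplanes passes through each boundary point of $K_\delta$, and a homothet of a smooth body has only one supporting hyperplane there.

\begin{theorem}
Let $K\subset\R^n$, $n\ge2$, be an origin-symmetric convex body, and let $0<\delta_0<\vol_n(K)/2$. If $K_\delta$ is homothetic to $K$ for all $\delta\in(\delta_0,\vol_n(K)/2)$, then $K$ is an ellipsoid.
\end{theorem}

\begin{proof}
By symmetry, $K_\delta=\lambda K$ for some $\lambda=\lambda(\delta)>0$. Hence
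\[
\vol_n\{x\in K:\langle x,\theta\rangle\ge\lambda h_K(\theta)\}=\delta,\qquad\theta\in\Sn .
\]
For fixed $\theta$, the left-hand side decreases continuously and strictly from $\vol_n(K)/2$ to $0$ as $\lambda$ runs over $[0,1]$. So the numbers $\lambda(\delta)$ fill an interval $(0,\lambda_0)$. The same equation, with the same $\lambda(\delta)$, holds for every image $L$ of $K$ under $SL(n,\R)$. Differentiating in $\lambda$, we find a function $f$, independent of $\theta$ and $L$, such that
\[
A_{L,\theta}(t)=\frac1{h_L(\theta)}\,f\Bigl(\frac t{h_L(\theta)}\Bigr),\qquad 0<t<\lambda_0h_L(\theta).
\]
Consequently, for $P\in\mathcal P$ and small $t>0$,
\[
\int_{\Sn}M_{L,P}\Bigl(\frac t{h_K(\xi)}\Bigr)\frac{d\xi}{h_K(\xi)}
=\int_{\Sn}M_{K,1}\Bigl(\frac t{h_L(\theta)}\Bigr)\frac{P(\theta)\,d\theta}{h_L(\theta)},
\]
since both sides equal the integral of $f\bigl(\frac{t}{h_K(\xi)h_L(\theta)}\bigr)\frac{P(\theta)}{h_K(\xi)h_L(\theta)}$ over $\Sn\times\Sn$. Both sides are power series in $t$, and their coefficients of $t^{n-1+p}$ give
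\begin{equation}\label{swap}
\Lambda_{L,p}(P)\int_{\Sn}h_K^{-n-p}(\xi)\,d\xi=\Lambda_{K,p}(1)\int_{\Sn}h_L^{-n-p}(\theta)P(\theta)\,d\theta,\qquad p\ge1 .
\end{equation}

\medskip\noindent
\emph{Odd dimensions.} Here $c_{0,n+1}=0$, so $\Lambda_{K,2}(1)=0$. By \eqref{swap} with $L=K$, the functional $\Lambda_{K,2}$ vanishes on $\mathcal P$. By Lemma~\ref{lem:poly}, $s_2(x)=2\|x\|_K^2$ is a quadratic form, and $K$ is an ellipsoid.

\medskip\noindent
\emph{Even dimensions.} Let $p$ be odd, so that $c_{0,n-1+p}\ne0$. Take $P=1$ and $L=G^{-1}K$ with $\det G=1$. Then $\|u\|_L=\|Gu\|_K$, $L^\circ=G^TK^\circ$, and $\int_{\Sn}h_L^{-n-p}=(n+p)\int_{L^\circ}|y|^p\,dy$. Thus \eqref{Lambda} and \eqref{swap} yield
\[
\int_{\Sn}\|Gu\|_K^p\,du=\gamma_p\int_{K^\circ}|G^Ty|^p\,dy,
\]
where $\gamma_p>0$ does not depend on $G$. Both sides are continuous and $p$-homogeneous in $G$, so the equality holds whenever $\det G\ge0$. Choosing $Gu=u_1x$ with $x\in\partial K$, we see that for every odd $p$ the integral
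\[
\int_{K^\circ}|\langle x,y\rangle|^p\,dy
\]
does not depend on $x\in\partial K$. Now $|\langle x,y\rangle|\le1$, and $s^2$ is a uniform limit of odd polynomials on $[0,1]$. Hence the positive definite quadratic form $\int_{K^\circ}\langle x,y\rangle^2\,dy$ is also constant on $\partial K$, and $K$ is an ellipsoid.
\end{proof}

\section{Applications to the problem of Barker and Larman}\label{sec:BL}

We finish with \cite[Theorem~6.2]{FRSY}. The proof uses only Lemma~\ref{lem:series} and Lemma~\ref{lem:c}(i).

\begin{theorem}
Let $K$ and $L$ be convex bodies in $\R^n$, $n\ge2$, containing $aB_2^n$, $a>0$, and let $T\subset(-a,a)$ have an accumulation point in $(-a,a)$. If $A_{K,\theta}(t)=A_{L,\theta}(t)$ for all $\theta\in\Sn$ and $t\in T$, then $K=L$.
\end{theorem}

\begin{proof}
For each spherical harmonic $H$ the power series \eqref{series} vanishes on $T$, so all its coefficients are zero. Since $c_{m,0}\ne0$ for even $m$, the continuous function $D_0$ is orthogonal to all even harmonics, and hence is odd. Since $c_{m,1}\ne0$ for odd $m$, the function $D_1$ is even. But at every point of the sphere both $D_0$ and $D_1$ have the sign of $\rho_K-\rho_L$. The function $\operatorname{sgn}(\rho_K-\rho_L)$ is thus both odd and even, so $\rho_K=\rho_L$.
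\end{proof}

\end{document}
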